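\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}

\title[Rational maps from a general surface in $\bP^3$]{On rational maps from a general surface in $\bP^3$ and the Jacobian ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lee and Pirola that a dominant rational map from a very general surface of degree $d\geq 5$ in $\bP^3$ to a non-rational surface is birational. After the usual Hodge-theoretic reduction, the proof is one count of polynomials, involving the Jacobian ideal and the equation of the ramification divisor. It treats all degrees, and all Kodaira dimensions of the target, at once.
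\end{abstract}
\maketitle

A count of branch points shows that a very general curve of genus at least $2$ can cover another curve with degree $>1$ only when that curve is rational. Guerra and Pirola \cite{gp} conjectured an analogous statement for very general hypersurfaces of general type. For surfaces in $\bP^3$ of degree $5\leq d\leq 11$ they excluded targets of general type. The case of surfaces was then settled by Lee and Pirola \cite{LP}, and our purpose is to give a simpler proof of their result.

\begin{theorem}[Lee--Pirola] \label{main}
Let $X\subset\bP^3$ be a very general surface of degree $d\geq 5$, and let $f:X\dashrightarrow Y$ be a dominant rational map to a surface. Then $f$ is birational or $Y$ is rational.
\end{theorem}

As in \cite{LP}, this determines the subfields of the function field.

\begin{theorem}[Lee--Pirola] \label{fields}
For $X$ as above, every field $K$ with $\bC\subsetneq K\subsetneq\bC(X)$ is isomorphic to $\bC(x)$ or to $\bC(x,y)$.
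\end{theorem}

The proof in \cite{LP}, the only earlier one known to us, restricts $f$ to plane sections and studies their deformations in $Y$. For $Y$ of general type it uses a moduli bound from \cite{gp}, which rests on the semistability of the cotangent bundle, and it needs the main theorem of \cite{gp} in low degrees. For elliptic $Y$ it uses the deformation types and the multiple fibers of elliptic surfaces, with separate arguments for $d=5$ and $d=6$. Related results are known for products of curves \cite{LP2} and for morphisms from hypersurfaces of higher dimension \cite{LLZ}.

\medskip

Our argument needs none of these tools. Let $N(k)=\binom{k+3}{3}$ be the dimension of the space of forms of degree $k$ on $\bP^3$. Suppose that $\deg f>1$ and that $Y$ is minimal and not rational. On the domain of $f$ one has $f^*K_Y=\cO(r)$, and the ramification divisor is cut out by a form $\rho$ of degree $s$, where $r,s\geq 0$ and $r+s=d-4$. We make two observations.
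\begin{enumerate}
\item Three copies of $H^0(\Omega^1_Y\otimes K_Y)$ embed in $H^0(\Omega^1_X(r+2))$. By Riemann--Roch this gives $h^1(T_Y)\leq N(r+1)+10$.
\item If $Y$ stays fixed to first order when the equation of $X$ moves in the direction $G$, then $\rho G$ lies in the Jacobian ideal of $X$. Such forms $G$ span a space of dimension at most $N(s+1)+12$.
\end{enumerate}
Since a very general $X$ can be moved in every direction, we obtain
\[N(d)\leq N(r+1)+N(s+1)+22,\]
and this inequality is false.

The Hodge-theoretic reduction, the use of Riemann--Roch for $T_Y$, the integers $r$ and $s$, and the plan of controlling the deformations of $f$ by its ramification all come from \cite{gp}. The relation between deformations of a hypersurface and its Jacobian ideal is classical, see \cite[Chapter 6]{Vo}. What we add is the use of (1) and (2). They are proved in Sections 1 and 2, and combined in Section 3.

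\medskip

All varieties are complex.

\section{Surfaces dominated by a very general surface}

Let $S=\bigoplus S_k=\bC[x_0,\dots,x_3]$, and let $X$ be the smooth surface defined by $F\in S_d$, with $d\geq 5$. Recall that $K_X=\cO_X(d-4)$, that $H^1(\cO_X(k))=0$ for all $k$, and that $S_k\to H^0(\cO_X(k))$ is surjective, and bijective for $k<d$. We use two properties of a very general $F$, and assume them from now on.
\begin{enumerate}
\item[(A)] ${\rm Pic}(X)$ is generated by $\cO_X(1)$, and the primitive cohomology $H^2(X,\bQ)_{\rm prim}$ has no Hodge substructure other than $0$ and itself.
\item[(B)] The coefficients of $F$ are algebraically independent over $\bQ$.
\end{enumerate}
Property (A) is the classical Noether--Lefschetz theorem in its monodromy form; see \cite[Chapter 3]{Vo}, or \cite[Theorem 3.5.1 (i), (ii)]{gp} for this formulation. Property (B) holds outside countably many hypersurfaces of $S_d$.

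We start with the standard reduction, following \cite[Sections 3.3 and 3.5]{gp}.

\begin{lemma} \label{hodge}
Let $f:X\dashrightarrow Y$ be a dominant rational map of degree $>1$ to a smooth projective surface. Then $q(Y)=p_g(Y)=0$ and $\deg f\geq 3$.
\end{lemma}
\begin{proof}
Holomorphic forms pull back injectively, so $q(Y)=0$. Since $K_X$ is very ample, the ratios of holomorphic $2$-forms on $X$ generate $\bC(X)$. In particular they do not all lie in $\bC(Y)$.

Choose a sequence of blow-ups $p:Z\to X$ such that $g=f\circ p$ is a morphism. Then $p_*g^*$, followed by the orthogonal projection, is a morphism of Hodge structures $H^2(Y,\bQ)\to H^2(X,\bQ)_{\rm prim}$ which equals $f^*$ on holomorphic $2$-forms. If $p_g(Y)>0$, it is surjective by (A). Then $H^0(K_X)=f^*H^0(K_Y)$, and all the ratios lie in $\bC(Y)$. Hence $p_g(Y)=0$.

Suppose that $\deg f=2$, and let $\iota$ be the birational covering involution. For $\omega\in H^0(K_X)$, the form $\omega+\iota^*\omega$ is the pull-back of the trace of $\omega$, which lies in $H^0(K_Y)=0$. So $\iota^*\omega=-\omega$ for every $\omega$, and again all the ratios lie in $\bC(Y)$, a contradiction.
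\end{proof}

In the rest of this section and in the next one, $f:X\dashrightarrow Y$ is a dominant rational map of degree $>1$ to a smooth projective surface which is \emph{minimal and not rational}. Since $q(Y)=0$, the surface $Y$ is not birationally ruled. Therefore $K_Y$ is nef, and in particular $K_Y^2\geq 0$ (see \cite{Be}).

Let $U\subset X$ be the domain of $f$. Its complement is finite, so ${\rm Pic}(U)={\rm Pic}(X)$, and every section over $U$ of a vector bundle on $X$ extends to $X$. By (A) we can write
\[f^*K_Y=\cO_U(r),\qquad s=d-4-r.\]
A general plane section of $X$ lies in $U$ and $K_Y$ is nef, so $r\geq 0$. The determinant of $df:T_U\to f^*T_Y$ is a non-zero section of $\cO_U(s)$. Hence $s\geq 0$, and this determinant is a non-zero form
\[\rho\in S_s.\]

\begin{proposition} \label{moduli}
We have $h^1(T_Y)\leq N(r+1)+10$.
\end{proposition}
\begin{proof}
The transpose of $df$ is an inclusion of sheaves $f^*\Omega^1_Y\subset\Omega^1_U$. Since $T_Y\cong\Omega^1_Y\otimes K_Y^{-1}$, it embeds $H^0(T_Y)$ in $H^0(\Omega^1_X(-r))$, which vanishes because $r\geq0$ and $q(X)=0$. Riemann--Roch gives $\chi(T_Y)=2K_Y^2-10\chi(\cO_Y)$, and $\chi(\cO_Y)=1$ by Lemma~\ref{hodge}. By Serre duality,
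\begin{equation} \label{rr}
h^1(T_Y)=10-2K_Y^2+h^2(T_Y)\leq 10+h^0(\Omega^1_Y\otimes K_Y).
\end{equation}

The functions $x_i/x_0$ generate $\bC(X)$. So for a general linear form $\ell$, the function $t=\ell/x_0$ is a primitive element of $\bC(X)$ over $\bC(Y)$. As $\deg f\geq 3$, the elements $1,t,t^2$ are linearly independent over $\bC(Y)$. It follows that the map
\begin{align*}
H^0(\Omega^1_Y\otimes K_Y)^{\oplus 3}&\longrightarrow H^0(U,(f^*\Omega^1_Y)(r+2))\subset H^0(\Omega^1_X(r+2)),\\
(\alpha_0,\alpha_1,\alpha_2)&\longmapsto x_0^2\,f^*\alpha_0+x_0\ell\,f^*\alpha_1+\ell^2f^*\alpha_2
\end{align*}
is injective. Indeed, in a rational frame of $\Omega^1_Y\otimes K_Y$, each of the two components of the right-hand side has the form $x_0^2(a_0+a_1t+a_2t^2)$, where $a_j\in\bC(Y)$ is the corresponding component of $\alpha_j$.

Put $k=r+2$, so that $k<d$. Consider the conormal and Euler sequences
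\begin{gather*}
0\to\cO_X(k-d)\to\Omega^1_{\bP^3}(k)|_X\to\Omega^1_X(k)\to 0,\\
0\to\Omega^1_{\bP^3}(k)|_X\to\cO_X(k-1)^{\oplus 4}\to\cO_X(k)\to 0.
\end{gather*}
They identify $H^0(\Omega^1_X(k))$ with the kernel of the surjection $S_{k-1}^{\oplus 4}\to S_k$ given by $(x_0,\dots,x_3)$. Therefore
\[3h^0(\Omega^1_Y\otimes K_Y)\leq 4N(r+1)-N(r+2)\leq 3N(r+1),\]
and we conclude by \eqref{rr}.
\end{proof}

\section{Ramification versus the Jacobian ideal}

Let $J\subset S$ be the ideal generated by the partial derivatives of $F$. In this section we bound the space of directions in which $X$ can move while $Y$ stays fixed. To deform $Y$ and $f$ along with $X$ we use derivations of the ground field, a well-known infinitesimal form of spreading out (see for instance \cite{Bu}).

\begin{proposition} \label{ks}
There is a linear map $\kappa:S_d\to H^1(T_Y)$ such that $\rho G\in J$ for every $G\in\ker\kappa$.
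\end{proposition}
\begin{proof}
Write $F=\sum c_Ix^I$. By (B) the field generated over $\bQ$ by the $c_I$ has derivations $\partial/\partial c_I$. Since the characteristic is zero, they extend to derivations $\delta_I:\bC\to\bC$. Let $\Lambda=\bC\oplus\bigoplus_I\bC\epsilon_I$, with all products $\epsilon_I\epsilon_{I'}$ equal to zero, and consider the ring homomorphism
\[\bC\to\Lambda,\qquad a\mapsto a+\sum\delta_I(a)\epsilon_I.\]
It is the identity modulo the $\epsilon_I$. So base change along it gives deformations over ${\rm Spec}\,\Lambda$ of $X$, of $U$ and of $Y$, together with an extension of the morphism $f:U\to Y$. The deformation of $X$ is the hypersurface $F+\sum\epsilon_Ix^I=0$, and accordingly we identify the tangent space of ${\rm Spec}\,\Lambda$ with $S_d$.

Let $\xi:S_d\to H^1(T_U)$ and $\kappa:S_d\to H^1(T_Y)$ be the Kodaira--Spencer maps. We use two standard facts about them (see \cite[Chapter 3]{Se}). First, since $f$ extends to the deformations,
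\[df(\xi(G))=f^*\kappa(G)\quad\text{in } H^1(U,f^*T_Y).\]
Second, up to sign, $\xi(G)$ is the image of $G$ under the coboundary map of the normal sequence
\begin{equation} \label{normal}
0\to T_U\to T_{\bP^3}|_U\xrightarrow{\,dF\,}\cO_U(d)\to 0.
\end{equation}

Now let $\kappa(G)=0$, so that $df(\xi(G))=0$. The adjugate of $df$ is a map $f^*T_Y\to T_U(s)$, and its composition with $df$ is multiplication by $\rho$. Hence $\rho\,\xi(G)=0$ in $H^1(T_U(s))$. By the sequence \eqref{normal} twisted by $\cO_U(s)$, the section $\rho G$ lifts to a section of $T_{\bP^3}(s)|_U$, and this lift extends to $X$. By the Euler sequence and the vanishing of $H^1(\cO_X(s))$, it has the form $\sum A_i\,\partial/\partial x_i$ with $A_i\in S_{s+1}$. Thus
\[\rho G\equiv\sum A_i\frac{\partial F}{\partial x_i}\pmod F.\]
Since $F\in J$ by Euler's identity, we get $\rho G\in J$.
\end{proof}

The next lemma uses only the smoothness of $X$. A count of the same kind appears in \cite{SL}.

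\begin{lemma} \label{count}
The space $V=\{G\in S_d:\rho G\in J\}$ has dimension at most $N(s+1)+12$.
\end{lemma}
\begin{proof}
If $s=0$, then $V=J_d$ has dimension at most $16=N(1)+12$. Let $s>0$. The partial derivatives of $F$ have no common zero in $\bP^3$, so three general linear combinations of them have no common zero on the surface $\rho=0$. We can therefore choose generators $P_0,\dots,P_3\in S_{d-1}$ of $J$ such that $\rho,P_1,P_2,P_3$ is a regular sequence, in any order. Set
\[M=\Bigl\{(A_0,\dots,A_3)\in S_{s+1}^{\oplus 4}:\ \rho\ \text{ divides }\sum A_iP_i\Bigr\}.\]
The linear map $M\to V$ sending $(A_i)$ to $\rho^{-1}\sum A_iP_i$ is surjective, so it suffices to bound $\dim M$.

Take an element of $M$ with $A_0=0$. Then $A_3P_3\in(\rho,P_1,P_2)$, and so $A_3\in(\rho,P_1,P_2)$. As $s+1<d-1$, this forces $A_3\in\rho S_1$. In the same way $A_1,A_2\in\rho S_1$. Hence the projection $M\to S_{s+1}$ to the coordinate $A_0$ has kernel of dimension at most $3\dim S_1=12$.
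\end{proof}

\section{Proof of Main Theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F$ satisfy (A) and (B). Suppose that $\deg f>1$ and that $Y$ is not rational. Replacing $Y$ by a smooth projective minimal model, we are in the situation of Sections 1 and 2. Propositions~\ref{moduli} and \ref{ks} and Lemma~\ref{count} give
\[N(d)=\operatorname{rank}\kappa+\dim\ker\kappa\leq N(r+1)+N(s+1)+22.\]
The differences $N(k+1)-N(k)=\binom{k+3}{2}$ increase with $k$. Since $r,s\geq 0$ and $r+s=d-4$, it follows that
\[N(r+1)+N(s+1)\leq N(1)+N(d-3)=4+N(d-3).\]
Thus $N(d)-N(d-3)\leq 26$. But the same monotonicity gives, for $d\geq 5$,
\[N(d)-N(d-3)\geq N(5)-N(2)=46,\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fields}]
The field $K$ is finitely generated over $\bC$, so it is the function field of a smooth projective curve or surface dominated by $X$. A curve has genus $0$ because $q(X)=0$, and a surface is rational by Theorem~\ref{main}.
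\end{proof}

\end{document}
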